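\documentclass[reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cu}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[High-frequency limit of MHD equations]
{High-frequency limit of the magnetohydrodynamic equations and the slip law of electromagnetic stirring}
\author{Claude}
\date{Autonomous unpublished manuscript}

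\begin{abstract}
We study a viscous conducting fluid in a smooth three-dimensional container, surrounded by an insulator and stirred by a rapidly alternating external current. The formal theory of Moffatt and Sneyd predicts that, as the skin depth vanishes, the magnetic field acts on the flow only through a slip velocity at the wall. We prove this for all Leray--Hopf weak solutions of the fully coupled magnetohydrodynamic equations. If the magnetic Reynolds number is fixed below a threshold depending only on the container, the velocity converges at the optimal rate to the Navier--Stokes flow with the predicted slip, as long as that flow is smooth. If the magnetic Reynolds number vanishes like a suitable power of the skin depth, a subsequence converges globally in time to a Leray--Hopf solution, for any initial velocity of finite energy. The hydrodynamic Reynolds number is arbitrary in both cases.
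\end{abstract}

\maketitle

\section{Introduction}

An alternating magnetic field induces currents in a liquid metal, and the resulting Lorentz force sets the metal in motion. This is how melts are stirred in induction furnaces and in continuous casting (see, e.g., \cite{Dav,M91}). Let the fluid occupy a bounded domain $\Omega\subset\R^3$ with smooth boundary $\Gamma$, and let $\Omega^+=\R^3\setminus\overline\Omega$ be an insulator containing the coils. The incompressible magnetohydrodynamic (MHD) equations for this configuration are
\begin{align}
&\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=\cu H\times H,\quad \dv u=0
 &&\text{in }\Omega,\label{m1}\\
&\partial_tH+\cu E=0,\quad \dv H=0&&\text{in }\R^3,\label{m2}\\
&E+u\times H=\eta\cu H&&\text{in }\Omega,\label{m3}\\
&\cu H=J\ \text{ in }\Omega^+,\qquad u=0\ \text{ on }\Gamma.\label{m4}
\end{align}
Here $u$ is the velocity, $p$ the pressure, and $H$ and $E$ the magnetic and electric fields. The coil current $J$ is given. The constants $\nu$ and $\eta$ are the viscosity and the magnetic diffusivity. We always assume $\eta\ge\nu>0$; in liquid metals $\nu/\eta$ is about $10^{-6}$.

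At high frequency the field is confined to a thin skin along the wall. Moffatt \cite{M65} and Sneyd \cite{S71} computed the resulting flow in a circular cylinder, and Sneyd \cite{S79} found the rotational part of the mean force for a general container. At a rigid wall the theory takes a simple form \cite{M84,M91}: the bulk of the fluid obeys the unforced Navier--Stokes equations, and the no-slip condition is replaced by a tangential velocity that is quadratic in the exterior field. These derivations are formal. They neglect the effect of the motion on the field, replace the force by its time average, and take the stability of the skin layer for granted.

Rigorous results cover separate parts of this picture. For a conductor at rest the problem is linear, and the skin-effect expansion has been justified by MacCamy and Stephan \cite{MS}, Haddar, Joly and Nguyen \cite{HJN}, and Caloz, Dauge, Faou and P\'eron \cite{CDFP}. Models in which the force has already been averaged are analyzed, at fixed frequency, by Rappaz and Touzani \cite{RT,TR}. The solvability of transmission problems like \eqref{m1}--\eqref{m4} goes back to Ladyzhenskaya and Solonnikov \cite{LS}, and Bedrossian, Schang and Weber \cite{BSW} recently constructed Leray--Hopf solutions for a larger model with an unbounded insulator. The bounds given by this existence theory blow up in the high-frequency regime. To our knowledge, the slip law has not been derived from the MHD equations.

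In this paper we derive it, with no assumption on the symmetry or topology of the container. We first keep $\eta$ fixed, so that the coupling between flow and field keeps its full strength in the skin, and prove convergence with rates to a smooth limit flow. We then let $\eta$ tend to infinity and prove a global result for general initial velocities.

We start with the scaling and a formal calculation. Let $\e\in(0,1)$ measure the skin depth, and take
\begin{equation}\label{scal}
J=\frac1\e\re\big(e^{i\omega t}j(t,x)\big),\qquad \omega=\frac{\eta}{\e^2}.
\end{equation}
The complex amplitude $j$ is smooth on $[0,\infty)\times\R^3$, divergence free, and supported in a fixed compact subset of $\Omega^+$. The coils are switched on continuously, that is, $j(0,\cdot)=0$.

To leading order the fluid behaves as a perfect conductor. The exterior field is then $\e^{-1}\re(e^{i\omega t}B)$, where $\cu B=j$, $\dv B=0$, and $B$ is tangent to $\Gamma$. Put $h=B|_\Gamma$. Let $d$ be the distance to $\Gamma$, let $n=\nabla d$ be the normal pointing into $\Omega$, and set $\zeta=d/\e$ and $\lambda=e^{i\pi/4}$. The induction equation and $\dv H=0$ give, inside the fluid,
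\[
H\approx\re\Big[e^{i\omega t-\lambda\zeta}\Big(\frac h\e+\frac{\dv_\Gamma h}{\lambda}\,n\Big)\Big].
\]
Up to a gradient, the Lorentz force of this field is approximately
\begin{equation}\label{force}
F^\e=\e^{-2}\Big[2\nu e^{-\sqrt2\zeta}\,U_s+\re\big(e^{2i\omega t-2\lambda\zeta}f_2\big)\Big],
\end{equation}
where
\begin{equation}\label{slip}
U_s=\frac1{8\nu}\Big(\nabla_\Gamma|h|^2+2\im\big(h\dv_\Gamma\bar h\big)\Big),\qquad
f_2=\frac14\nabla_\Gamma(h\cdot h)-\frac12h\dv_\Gamma h .
\end{equation}
Viscosity balances the mean part of $F^\e$ through the profile $(1-e^{-\sqrt2\zeta})U_s$. We therefore expect the limit system
\begin{equation}\label{ns}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=0,\quad \dv u=0\ \text{ in }\Omega,
\qquad u=U_s\ \text{ on }\Gamma .
\end{equation}
This is the Moffatt--Sneyd law. The amplitude $\e^{-1}$ in \eqref{scal} is the one that produces a flow of order one.

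Several other MHD boundary layers have been studied; see \cite{DDG,GP}. For Ekman--Hartmann layers, Hardy's inequality yields stability when a Reynolds number of the layer is small \cite{DDG}. That argument is not enough here, however small $j$ is. The skin current has size $\e^{-2}$, and a magnetic perturbation does not vanish at the wall. The direct bound on the work done by their Lorentz force exceeds the dissipation by a factor $\e^{-1/2}$. Removing this loss is the main point of the proof.

We close with some notation. We write $(f,g)=\int_\Omega f\cdot g$, without complex conjugation, and $(f,g)_{\R^3}$ for the integral over $\R^3$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $\|\cdot\|=\|\cdot\|_2$. Let $V$ be the space of divergence-free fields in $H^1_0(\Omega)$, $L^2_\sigma$ its closure in $L^2(\Omega)$, $P$ the projection onto $L^2_\sigma$, and $\cA=-P\Delta$ the Stokes operator. For the magnetic field we use
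\[
Y=\{\psi\in H^1(\R^3):\ \dv\psi=0,\ \ \cu\psi=0\text{ in }\Omega^+\}
\]
and its closure $X$ in $L^2(\R^3)$. For elements of $X$ and $Y$, the norms $\|\psi\|$ and $\|\nabla\psi\|$ are taken over $\R^3$. Spaces are complexified when necessary. We fix a collar of $\Gamma$ in $\overline\Omega$ on which $d$ is smooth. A tangent field $g$ on $\Gamma$ is extended as a constant along normals and then cut off inside the collar, so that $g\cdot n=0$ everywhere. The letter $c$ denotes constants depending only on $\Omega$. The constants $C$ may also depend on $\nu$, $T$, $j$ and the other fixed data, but never on $\e$.

The results are stated in Section 2. Section 3 treats fixed $\eta$, and Section 4 treats general initial data.

\section{Main results}

We first define the exterior field precisely. Let $B_c\in H^1(\R^3)$ be the Biot--Savart field of $j$, and put $H_c=\e^{-1}\re(e^{i\omega t}B_c)$. Let $Q$ be the orthogonal projection of $L^2(\Omega^+)$ onto its subspace of curl-free fields. For any $F$, the field $(I-Q)F$ is divergence free, is tangent to $\Gamma$, and has the same curl as $F$. By div--curl regularity (see \cite{ABDG}, applied after a cutoff), $Q$ is bounded on every $H^k(\Omega^+)$. We set
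\[
B=(I-Q)B_c,\qquad h=B|_\Gamma .
\]
Thus $h$ is a smooth tangent field and $h(0,\cdot)=0$. When $\Omega^+$ is not simply connected, this definition includes the usual flux conditions.

For $\psi\in Y$ and $q\in H^1(\Omega)$ we have
\begin{equation}\label{Y}
\|\nabla\psi\|=\|\cu\psi\|,\qquad \|\psi\|\le c\|\nabla\psi\|,\qquad (\nabla q,\cu\psi)=0 .
\end{equation}
The inequality follows from $\|\psi\|=\|\cu\psi\|_{\dot H^{-1}(\R^3)}\le c\|\cu\psi\|_{6/5}$, and the last identity follows by extending $q$ to $\R^3$. Since $\cu\psi$ is supported in $\overline\Omega$, the embedding $Y\subset X$ is compact. The usual Galerkin construction in $V\times Y$ therefore gives the following result (cf.\ \cite{LS,BSW}).

\begin{prop}\label{exist}
Let $u^\e_0\in L^2_\sigma$ and $H^\e_0\in X$. Then \eqref{m1}--\eqref{scal} has a global weak solution $(u^\e,H^\e)$ with these initial values, in the following sense. For every $T>0$:
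\begin{enumerate}
\item $y=(u^\e,H^\e-H_c)$ belongs to $C_{w}([0,T];L^2_\sigma\times X)\cap L^2(0,T;V\times Y)$, and $\partial_ty\in L^{4/3}(0,T;V'\times Y')$;
\item for a.e.\ $t$ and all $\varphi\in V$, $\psi\in Y$,
\begin{align*}
\langle\partial_tu^\e,\varphi\rangle+\nu(\nabla u^\e,\nabla\varphi)
&=(\cu H^\e\times H^\e-u^\e\cdot\nabla u^\e,\varphi),\\
\langle\partial_tH^\e,\psi\rangle+\eta(\cu H^\e,\cu\psi)&=(u^\e\times H^\e,\cu\psi);
\end{align*}
\item for all $t$,
\begin{equation}\label{en}
\tfrac12\|y(t)\|^2+\int_0^t\!\big(\nu\|\nabla u^\e\|^2+\eta\|\cu H^\e\|^2\big)
\le\tfrac12\|y(0)\|^2-\int_0^t\!(\partial_tH_c,H^\e-H_c)_{\R^3}.
\end{equation}
\end{enumerate}
\end{prop}

We shall also need two classical facts. Write $R(\tau)=(i\tau+\nu\cA)^{-1}P$.

\begin{prop}[\cite{Gi,FS} and \cite{Ga,GHH}]\label{tools}\
\begin{enumerate}
\item For $1<p<\infty$ and $\tau\ge\nu$,
\begin{equation}\label{res}
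\tau\|R(\tau)f\|_p+\nu\|R(\tau)f\|_{W^{2,p}}\le c_p\|f\|_p .
\end{equation}
\item There is a linear operator $\cB$ from the functions of mean zero in $L^2(\Omega)$ to $H^1_0(\Omega)$ with $\dv\cB f=f$ and $\|\nabla\cB f\|\le c\|f\|$. Moreover, $\|\cB\dv F\|\le c\|F\|$ whenever $F,\dv F\in L^2(\Omega)$ and $F\cdot n=0$ on $\Gamma$.
\end{enumerate}
\end{prop}

Let $U_2(\zeta)$ be the decaying solution of $2i\eta U_2-\nu U_2''=e^{-2\lambda\zeta}$ with $U_2(0)=0$. The velocity layer generated by \eqref{force} is
\[
U^\e=-e^{-\sqrt2\zeta}\,U_s+\re\big(e^{2i\omega t}U_2(\zeta)f_2\big).
\]
Our first result reads as follows.

\begin{thm}\label{A}
There is $c_0>0$, depending only on $\Omega$, with the following property. Fix $\eta\ge\nu>0$ and $T>0$, and suppose that
\begin{equation}\label{small}
\sup_{[0,T]\times\Gamma}|h|^2\le c_0\,\nu\eta .
\end{equation}
Let $u\in C^\infty([0,T]\times\overline\Omega)$ solve \eqref{ns}, and assume that
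\begin{equation}\label{data}
\|u^\e_0-u(0)\|+\|H^\e_0\|\le C\e .
\end{equation}
Then, for $\e$ small enough, every weak solution in the sense of Proposition \ref{exist} satisfies
\begin{align}
&\sup_{0\le t\le T}\|u^\e-u-U^\e\|\le C\e,\qquad
\int_0^T\|\nabla(u^\e-u-U^\e)\|^2\le C\e,\label{A1}\\
&\sup_{0\le t\le T}\Big(\e^{-1/2}\big\|\e H^\e-\re(e^{i\omega t-\lambda\zeta}h)\big\|
+\big\|\e H^\e-\re(e^{i\omega t}B)\big\|_{L^2(\Omega^+)}\Big)\le C\e .\label{A2}
\end{align}
In particular, $\sup_{0\le t\le T}\|u^\e-u\|\le C\e^{1/2}$.
\end{thm}

The proof uses the modulated energy method \cite{Br}. As in the low Mach number limit of Jiang, Ju and Li \cite{JJL}, we modulate the dissipation as well as the energy, and use diffusion to absorb an oscillatory coupling under a size condition. Here that coupling is singular, so it must first be transformed. We do this by a normal form, in the sense of \cite{Sh}: from the velocity error we subtract the time-periodic Stokes flow driven by the skin current and the magnetic error. This flow is too large to be controlled by the dissipation. However, its leading electromotive force is normal to the wall, and is therefore nearly a gradient. By \eqref{Y}, gradients drive no current in an insulated conductor.

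\begin{rem}
If $h$ varies on a length $L$, then $|U_s|\sim|h|^2/(\nu L)$. So \eqref{small} bounds the magnetic Reynolds number $|U_s|L/\eta$, and puts no restriction on the Reynolds number $|U_s|L/\nu$. The ratio $|h|^2/(\nu\eta)$ is also the square of the Hartmann number based on the skin depth. We do not know whether \eqref{small} can be removed. The instability of a plane layer reported in \cite{MM} suggests that it cannot.
\end{rem}

\begin{rem}
The rate $\e^{1/2}$ is optimal unless $U_s\equiv0$. Indeed, the mean and oscillating parts of $U^\e$ are asymptotically orthogonal in time, so that $\liminf\e^{-1}\int_0^T\|U^\e\|^2\ge 2^{-3/2}\int_0^T\!\int_\Gamma|U_s|^2$. Note also that \eqref{data} requires no layer in the initial data. It holds for a fluid starting from rest with no magnetic field.
\end{rem}

We turn to general initial velocities. The field $S=\cu(d\,U_s\times n)$ is smooth and divergence free, equals $U_s$ on $\Gamma$, and vanishes at $t=0$. Put $r_S=\partial_tS+S\cdot\nabla S-\nu\Delta S$. We call $u=S+v$ a \emph{Leray--Hopf solution} of \eqref{ns} with initial value $u_0$ if $v\in C_w([0,T];L^2_\sigma)\cap L^2(0,T;V)$ for all $T$, $v(0)=u_0$, the momentum equation holds in $V'$, and for all $t$
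\begin{equation}\label{LH}
\tfrac12\|v(t)\|^2+\nu\int_0^t\|\nabla v\|^2\le\tfrac12\|u_0\|^2+\int_0^t\big[(v\cdot\nabla v,S)-(r_S,v)\big].
\end{equation}

\begin{thm}\label{B}
Fix $\nu>0$ and a coil amplitude $j$ of any size, and let $\eta=\e^{-\alpha}$ with $\alpha>2/5$. Suppose that $u^\e_0\to u_0$ in $L^2_\sigma$ and $H^\e_0\to0$ in $X$. Let $(u^\e,H^\e)$ be any weak solutions in the sense of Proposition \ref{exist}. Then every sequence $\e\to0$ has a subsequence along which, for all $T>0$,
\begin{enumerate}
\item $u^\e\to u$ in $C_w([0,T];L^2_\sigma)$ and strongly in $L^2(0,T;L^2(\Omega))$, where $u$ is a global Leray--Hopf solution of \eqref{ns} with initial value $u_0$;
\item $H^\e-\e^{-1}\re(e^{i\omega t-\lambda\zeta}h)\to0$ strongly in $L^2(0,T;L^2(\Omega))$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{B} requires no regularity of the limit flow. The whole family converges on any interval where the Leray--Hopf solution is unique. The exponent $2/5$ comes from the cubic terms of the normal form, and we do not claim that it is sharp.
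\end{rem}

\section{Proof of Theorem \ref{A}}

The proof has six steps. The first two construct an approximate solution, the next three prove its stability, and the last one concludes. Throughout, $\theta=\omega t$ and
\[
\sH=\e^{-1}e^{-\lambda\zeta}h,\qquad \sJ=-\lambda\e^{-2}e^{-\lambda\zeta}\,n\times h .
\]

\medskip
\emph{Step 1: Layer fields.}

A \emph{profile} is a finite linear combination of functions $\zeta^pe^{-\mu\zeta}$, with $p$ a nonnegative integer and $\re\mu>0$. If $\rho$ is a profile, so is $\hat\rho(\zeta)=-\int_\zeta^\infty\rho$. For real $\tau\ne0$, the equation $i\tau U-U''=\rho$ has a profile solution with $U(0)=0$, and one with $U'(0)=0$. For $\tau=0$ it has exactly one profile solution.

Let $\cL^m$ be the class of finite sums of terms
\[
\e^{m+l}\rho(\zeta)e^{ik\theta}f(t,x),\qquad l=0,1,2,\dots,\quad k\in\mathbb Z .
\]
Here $\rho$ is a profile, and the scalar or vector coefficient $f$ is smooth, independent of $\e$, and supported in the collar. Let $\cS^m$ be the class of finite sums of terms $\e^{m+l}e^{ik\theta}f$ with $f\in C^\infty([0,T]\times\overline\Omega)$. A field is \emph{odd} or \emph{even} if all the $k$ occurring in it are odd or even. A dot denotes the time derivative of the coefficients, so that $\partial_tF=\omega\partial_\theta F+\dot F$. We write $\nabla$ for the class of gradients of smooth functions on $\overline\Omega$. We shall use four rules.

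\begin{itemize}
\item[(L1)] If $F\in\cL^m$, then $\|F\|_p\le C\e^{m+1/p}$ and $|F|\le C\e^{m+1}/d$. By Hardy's inequality, $\|F\|_{V'}\le c\|dF\|\le C\e^{m+3/2}$.
\item[(L2)] Orders add under multiplication, and a space derivative maps $\cL^m$ into $\cL^{m-1}$. A term of $\cL^m$ whose coefficient vanishes on $\Gamma$ lies in $\cL^{m+1}$, because $d=\e\zeta$.
\item[(L3)] If $f\in\cL^m$ is scalar, then $fn\in\nabla+\cL^{m+1}$. This follows from the identity $\rho gn=\nabla(\e\hat\rho g)-\e\hat\rho\nabla g$.
\item[(L4)] If $F\in\cu\cL^{m+1}$, then $F\in\cL^m$ and $F\cdot n\in\cL^{m+1}$. Hence $F\cdot\nabla$ maps $\cL^{m'}$ into $\cL^{m+m'}$. The last statement also holds with $m=0$ if $F\in\cS^1$, or if $F$ is a fixed smooth field tangent to $\Gamma$.
\end{itemize}

Let $H\in H^1(\R^3)$ be divergence free. We call $A$ a \emph{potential} of $H$ if
\begin{equation}\label{pot}
H=\cu A\ \text{ in }\Omega,\qquad (H,\psi)_{\R^3}=(A,\cu\psi)\ \text{ for all }\psi\in Y .
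\end{equation}
Set $\cM A=\e^{-2}\partial_\theta A+\cu\cu A$. This operator does not depend on $\eta$.

\begin{prop}\label{mag}\
\begin{enumerate}
\item There is a real field $H^{(0)}\in H_c+Y$ with an odd potential $A^{(0)}\in\cL^0$ such that $\cM A^{(0)}\in\cL^{-1}$, $\|H^{(0)}-\e^{-1}\re(e^{i\theta}B)\|_{L^2(\Omega^+)}\le C$, and, in $\Omega$,
\begin{equation}\label{H0}
H^{(0)}\in\re(e^{i\theta}\sH)+\cL^0,\qquad
\cu H^{(0)}\times H^{(0)}\in F^\e+\nabla+\cL^{-1}.
\end{equation}
\item For every real odd $G\in\cL^{m-1}$ there is a real $H\in Y$ with an odd potential $A\in\cL^{m+1}$ such that $\cM A\in G+\nabla+\cL^m$ and $\|H\|_{L^2(\Omega^+)}\le C\e^{m+1}$.
\end{enumerate}
These fields are smooth in $t$. The coefficients of the first vanish at $t=0$, and so do those of the second if those of $G$ do.
\end{prop}

\begin{proof}
We work with complex fields and take real parts at the end. Both parts rest on a gluing procedure. Let $A\in\cL^{m+1}$, let $H^e$ be either $0$ or $\e^{-1}e^{i\theta}B$, and suppose that $\cu A-H^e$ is of order $\e^{m+1}$ on $\Gamma$. Extend the coefficients of $A|_\Gamma$ linearly to $C_c^\infty(\R^3)$, and call the resulting field $\tilde A$. Put
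\[
H^+=H^e+Q\cu\tilde A,\qquad g=(H^+-\cu A)|_\Gamma,\qquad A^\sharp=A+d\,e^{-\zeta}g\times n .
\]
On $\Gamma$ we have $H^+\cdot n=\cu\tilde A\cdot n=\cu A\cdot n$. So $g$ is a tangent field of order $\e^{m+1}$. Consequently $A^\sharp\in A+\cL^{m+2}$, and on $\Gamma$ we have $A^\sharp=\tilde A$ and $\cu A^\sharp=H^+$.

The field $H$ equal to $\cu A^\sharp$ in $\Omega$ and to $H^+$ in $\Omega^+$ is thus in $H^1(\R^3)$. It is divergence free, and $\cu H=\cu H^e$ in $\Omega^+$. Any $\psi\in Y$ is curl free in $\Omega^+$, so that $\int_{\Omega^+}H^+\cdot\psi=\int_{\Omega^+}\cu\tilde A\cdot\psi$. An integration by parts over $\R^3$ now shows that $A^\sharp$ is a potential of $H$.

If $f\cdot n=0$ and $A=\e^{m+1}a(\zeta)e^{ik\theta}f$, then
\begin{equation}\label{MA}
\cu A\in\e^ma'e^{ik\theta}n\times f+\cL^{m+1},\qquad
\cM A\in\e^{m-1}(ika-a'')e^{ik\theta}f+\cL^m .
\end{equation}
To prove (2), we may assume by (L3) that $G=\e^{m-1}\rho e^{ik\theta}f$ with $f\cdot n=0$. Since $k\neq0$, we can solve $ika-a''=\rho$ with $a'(0)=0$. We then glue with $H^e=0$, which changes $\cM A$ by an element of $\cL^m$.

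To prove (1), glue $A=-\lambda^{-1}e^{i\theta-\lambda\zeta}h\times n$ to $H^e=\e^{-1}e^{i\theta}B$, with $m=-1$. Since $\lambda^2=i$, all assertions except the formula for the force follow from \eqref{MA}. As $n\cdot\cu(h\times n)=-\dv h$, we also have
\[
H^{(0)}\cdot n\in\re\big(\lambda^{-1}e^{i\theta-\lambda\zeta}\dv h\big)+\cL^1 .
\]
Using (L4) and $\lambda/\bar\lambda=i$, we find that, modulo $\cL^{-1}$,
\[
H^{(0)}\cdot\nabla H^{(0)}=\frac1{2\e^2}\re\Big[e^{-\sqrt2\zeta}\big(\bar h\cdot\nabla h-ih\dv\bar h\big)
+e^{2i\theta-2\lambda\zeta}\big(h\cdot\nabla h-h\dv h\big)\Big].
\]
On $\Gamma$ we have $\dv h=\dv_\Gamma h$. Since $B$ is curl free near $\Gamma$, the tangential parts of $\re(\bar h\cdot\nabla h)$ and $h\cdot\nabla h$ on $\Gamma$ are $\frac12\nabla_\Gamma|h|^2$ and $\frac12\nabla_\Gamma(h\cdot h)$. Now (L2), (L3) and the identity $\cu H\times H=H\cdot\nabla H-\frac12\nabla|H|^2$ give \eqref{H0}.

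The last assertion holds because every operation above is linear in the coefficients at fixed $t$.
\end{proof}

We need a similar building block for the velocity. Let $U$ be a profile and $f$ a coefficient with $f\cdot n=0$. Let $q$ solve $\Delta q=0$ in $\Omega$ with $\partial_nq=n\cdot\cu(f\times n)$ on $\Gamma$. Then $g=(\cu(f\times n)-\nabla q)|_\Gamma$ is a tangent field. Define
\[
\cU[U,f,k]=e^{ik\theta}\Big\{\cu\big(\e\hat U(\zeta)f\times n\big)
-\e\hat U(0)\big[\nabla q+\cu(d\,e^{-\zeta}g\times n)\big]\Big\}.
\]
This field is divergence free and belongs to $\cu\cL^1+\cS^1$. Direct differentiation gives
\begin{equation}\label{U}
\begin{gathered}
\cU\in U(\zeta)e^{ik\theta}f+\cL^1+\cS^1,\qquad \cU|_\Gamma=U(0)e^{ik\theta}f,\\
(\partial_t-\nu\Delta)\,\cU\in\e^{-2}(ik\eta U-\nu U'')e^{ik\theta}f+\nabla+\cL^{-1}.
\end{gathered}
\end{equation}
For $k=0$, neither the field nor these relations involve $\eta$.

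\medskip
\emph{Step 2: The approximate solution.}

For a pair with $(u_a,H_a-H_c)\in C^1([0,T];V\times Y)$, we define residuals $r\in V'$ and $s\in L^2(\Omega)$ by
\begin{equation}\label{resid}
\begin{gathered}
r=\partial_tu_a+u_a\cdot\nabla u_a-\nu\Delta u_a-\cu H_a\times H_a,\\
(s,\cu\psi)=(\partial_tH_a,\psi)_{\R^3}+(\eta\cu H_a-u_a\times H_a,\cu\psi),\qquad\psi\in Y .
\end{gathered}
\end{equation}
Gradients may be discarded from $r$, and also from $s$ by \eqref{Y}. If $H_a$ has a potential $A_a$, we may take
\begin{equation}\label{s}
s=\eta\cM A_a+\dot A_a-u_a\times H_a .
\end{equation}

We start from $H^{(0)}$ and
\[
u^{(0)}=u+\cU_0+\re\cU[U_2,f_2,2],\qquad \cU_0=\cU[-e^{-\sqrt2\zeta},U_s,0].
\]
The field $u^{(0)}$ is even and vanishes on $\Gamma$. By (L4), $u^{(0)}\cdot\nabla u^{(0)}\in u\cdot\nabla u+\cL^0+\cS^1$. Hence \eqref{ns}, \eqref{H0} and \eqref{U} give $r\in\nabla+\cL^{-1}+\cS^1$, while $s\in\cL^{-1}$. We make three corrections. At each stage the velocity and $r$ are even, and the magnetic field and $s$ are odd.

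First, apply Proposition \ref{mag}(2) with $m=0$ to $G=-\cM A^{(0)}+\eta^{-1}u^{(0)}\times H^{(0)}$, and add the resulting field $H^{(1)}$. It vanishes at $t=0$. Now $s\in\nabla+\cL^0$. By (L4), $r$ remains in $\nabla+\cL^{-1}+\cS^1$.

Second, by (L3), $r$ is a finite sum of terms $\e^{-1}\rho e^{ik\theta}f$ with $f\cdot n=0$, modulo $\nabla+\cL^0+\cS^1$. For each term, solve $ik\eta U-\nu U''=-\rho$, taking $U(0)=0$ if $k\ne0$. Add to the velocity the real part of
\[
\e\,\cU[U,f,k]-\e\,U(0)\cu(d\,f\times n).
\]
This field vanishes on $\Gamma$. Its last term does not depend on $\theta$, so $\partial_t-\nu\Delta$ maps that term into $\cS^1$. Now $r\in\nabla+\cL^0+\cS^1$, and $s$ remains in $\nabla+\cL^0$.

Third, use Proposition \ref{mag}(2) with $m=1$ to cancel the $\cL^0$ part of $s$. This gives $s\in\nabla+\cL^1$. By (L4), $r$ stays in the same class.

Call the final pair $(u_a,H_a)$. By (L1), uniformly on $[0,T]$,
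\begin{equation}\label{app}
\begin{gathered}
\|r\|_{V'}+\|s\|\le C\e,\qquad \|u_a(0)-u(0)\|+\|H_a(0)\|\le C\e,\\
u_a\in u+U^\e+\cL^1+\cS^1,\qquad H_a|_\Omega\in\re(e^{i\theta}\sH)+\cL^0 .
\end{gathered}
\end{equation}
In particular, we have in $\Omega$
\begin{equation}\label{hyp}
\|u_a\|_6\le C,\qquad |H_a-\re(e^{i\theta}\sH)|\le C,\qquad |\cu H_a-\re(e^{i\theta}\sJ)|\le C/d .
\end{equation}

\medskip
\emph{Step 3: The normal form.}

Steps 3--5 will be used again in Section 4, so we carry them out in greater generality. The diffusivity $\eta\ge\nu$ may depend on $\e$, and $C$ is independent of it. The pair $(u_a,H_a)$ is any real pair that has the regularity required in \eqref{resid} and satisfies \eqref{hyp}. We fix $M>0$ with $|h|\le M$ on $[0,T]\times\Gamma$, and put
\[
\kappa=\frac M{\sqrt{\nu\eta}},\qquad \delta=\e^{-1/2}\eta^{-5/4}.
\]
We assume $\kappa\le1$. Hardy's inequality will be used in the form
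\begin{equation}\label{hardy}
\|\e^{-1}e^{-\zeta/2}\varphi\|_p\le c\|\nabla\varphi\|_p,\qquad\varphi\in W^{1,p}_0(\Omega),\quad p=2,3 .
\end{equation}

Let $\Pi$ be the Leray projection on $\R^3$. Define
\[
\sT b=R(\omega)(\sJ\times b),\qquad \sT'v=\Pi\big((R(\omega)v)\times\sJ\big),
\]
where $(R(\omega)v)\times\sJ$ is extended by zero. Since $R(\omega)$ maps $V'$ into $V$, this extension is in $H^1(\R^3)$ for $v\in V'$, and $\Pi$ does not change its curl. Thus $\sT':V'\to Y$ is bounded. Moreover, $(\sT b,v)=(b,\sT'v)_{\R^3}$ for $b\in X$ and $v\in V$. By duality, $\sT$ extends to a bounded operator from $Y'$ to $V$, which depends smoothly on $t$. These last statements are needed only for fixed $\e$.

For real $b\in Y$ and $v\in V$, put
\begin{equation}\label{W}
W=\re(e^{i\theta}\sT b),\qquad \widetilde W=\re\big(e^{i\theta}R(\omega)(\dot\sJ\times b)\big),\qquad
\Psi=\re(e^{i\theta}\sT'v).
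\end{equation}

\begin{prop}\label{nf}
For $\e$ small enough, $p=2,3,6$, and all $\psi\in Y$,
\begin{align}
&\|W\|_p+\|\widetilde W\|_p\le C\eta^{-1}\|b\|_p,\qquad
\|W\|_\infty\le C\delta\sqrt\eta\,\|\nabla b\|,\label{n1}\\
&\|\cu\Psi\|\le cM\eta^{-1}\|\nabla v\|,\qquad
\|\cu\Psi\|_3\le C\delta\sqrt\eta\,\|\nabla v\|,\label{n2}\\
&|(W\times H_a,\cu\psi)|\le\big(c\kappa^2\eta\|\nabla b\|+C\|b\|\big)\|\nabla\psi\|.\label{n3}
\end{align}
\end{prop}

\begin{proof}
Note that $\e^{-2}\omega^{-1}=\eta^{-1}$ and $\e^{-2}\omega^{-3/4}=\delta\sqrt\eta$. So \eqref{n1} follows from \eqref{res} and the inequality $\|z\|_\infty\le c\|z\|_6^{3/4}\|z\|_{W^{2,6}}^{1/4}$.

Let $z=R(\omega)v$. The spectral theorem gives
\[
\|\nabla z\|\le\omega^{-1}\|\nabla v\|,\qquad \|\cA z\|\le(\nu\omega)^{-1/2}\|\nabla v\|,
\]
and therefore $\|\nabla z\|_3\le C\omega^{-3/4}\|\nabla v\|$. By \eqref{hardy},
\[
\|\cu(z\times\sJ)\|_p\le\e^{-2}(cM+C\e)\|\nabla z\|_p,\qquad p=2,3 .
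\]
This proves \eqref{n2}.

To prove \eqref{n3}, we first identify the singular part of $\sT b$. Put $g=(b\cdot n)h$ and $N=M\|\nabla b\|+C\|b\|$, with $C$ so large that $\|g\|_{H^1}+\|b\cdot h\|_{H^1}\le cN$. Since $(n\times h)\times b=g-(b\cdot h)n$, we have
\begin{equation}\label{Jb}
\sJ\times b=-\lambda\e^{-2}e^{-\lambda\zeta}g-\nabla(b\cdot\sH)+\e^{-1}e^{-\lambda\zeta}\nabla(b\cdot h).
\end{equation}
Let $\beta=(\nu+\sqrt{\nu\eta})^{-1}$ and
\[
\gamma(\zeta)=-\beta\int_0^\zeta e^{-\lambda(\zeta-\xi)}e^{-\lambda\xi\sqrt{\eta/\nu}}\,d\xi .
\]
Then $i\eta\gamma-\nu\gamma''=-\lambda e^{-\lambda\zeta}$ and $\gamma(0)=0$. Because $\eta\ge\nu$, we also have $|\gamma|+|\gamma'|\le c\beta e^{-\zeta/2}$. Set $Z=\gamma(\zeta)g\in H^1_0(\Omega)$. We claim that
\begin{equation}\label{claim}
\|\nabla(\sT b-Z)\|\le cN/\nu .
\end{equation}

For $\varphi\in V$, an integration by parts along $n$ yields
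\begin{align*}
i\omega(Z,\varphi)+\nu(\nabla Z,\nabla\varphi)
={}&-\lambda\e^{-2}(e^{-\lambda\zeta}g,\varphi)+\nu(\gamma\nabla g,\nabla\varphi)\\
&-\nu\e^{-1}\big(\gamma'(\partial_ng+g\dv n),\varphi\big).
\end{align*}
We compare this with \eqref{Jb}, and use \eqref{hardy} and $\nu\beta\le1$, to obtain
\begin{equation}\label{diff}
\big|i\omega(\sT b-Z,\varphi)+\nu(\nabla(\sT b-Z),\nabla\varphi)\big|\le cN\|\nabla\varphi\| .
\end{equation}
It remains to correct the divergence of $Z$. As $g\cdot n=0$, we have $\dv Z=\gamma\dv g$. Let $\gamma_1(\zeta)=\int_0^\zeta\gamma$, so that $|\gamma_1|\le c\beta$. Then
\[
Z=\cu(\e\gamma_1\,g\times n)+F,\qquad F=-\e\gamma_1\cu(g\times n).
\]
Since $\e\gamma_1g\times n\in H^1_0(\Omega)$, it follows that $\dv F=\dv Z$ and that $F\cdot n=0$ on $\Gamma$. By Proposition \ref{tools}(2), the field $K=\cB\dv Z$ satisfies $\|\nabla K\|+\e^{-1}\|K\|\le c\beta N$. Hence
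\begin{equation}\label{K}
\sqrt\nu\,\|\nabla K\|+\sqrt\omega\,\|K\|\le cN/\sqrt\nu .
\end{equation}
Now $z_1=\sT b-Z+K$ belongs to $V$. Taking $\varphi=\bar z_1$ in \eqref{diff} and using \eqref{K}, we get
\[
\omega\|z_1\|^2+\nu\|\nabla z_1\|^2\le\frac{cN}{\sqrt\nu}\big(\sqrt\omega\,\|z_1\|+\sqrt\nu\,\|\nabla z_1\|\big).
\]
Together with \eqref{K}, this proves \eqref{claim}.

By \eqref{hyp}, \eqref{hardy}, \eqref{n1} and \eqref{claim}, the field $W\times H_a$ differs by at most $cMN/\nu+C\|b\|$ in $L^2(\Omega)$ from
\[
\re(e^{i\theta}Z)\times\re(e^{i\theta}\sH)=\tfrac12\re\big(\e^{-1}\rho(\zeta)fn\big),\qquad
\rho=\gamma e^{-\bar\lambda\zeta},\quad f=(g\times\bar h)\cdot n .
\]
Here we used that $g\times h=0$ and that $g\times\bar h$ is normal. Finally,
\[
\e^{-1}\rho fn=\nabla(\hat\rho f)-\hat\rho\nabla f,\qquad \|\hat\rho\nabla f\|\le cMN/\nu+C\|b\| .
\]
The gradient is orthogonal to $\cu\psi$ by \eqref{Y}. Since $M^2/\nu=\kappa^2\eta$, we obtain \eqref{n3}.
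\end{proof}

\medskip
\emph{Step 4: The modulated energy inequality.}

Let $w=u^\e-u_a$ and $b=H^\e-H_a$. Define $W$ and $\widetilde W$ by \eqref{W}, put $v=w-W$, and define $\Psi$ by \eqref{W} with this $v$. The modulated energy and dissipation are
\[
\mathcal E=\tfrac12\|v\|^2+\tfrac12\|b\|^2,\qquad \mathcal D=\nu\|\nabla v\|^2+\eta\|\nabla b\|^2 .
\]

At almost every time, $y(t)$ is an admissible test function in Proposition \ref{exist}(2). Thus \eqref{en} says that $\frac12\|y\|^2\big|_0^t\le\int_0^t\langle\partial_ty,y\rangle$. Since $\sT$ maps $Y'$ into $V$, the pair $y_a=(u_a+W,H_a-H_c)$ lies in $W^{1,4/3}(0,T;V\times Y)$. So the product rule applies to $\langle y,y_a\rangle$ and to $\|y_a\|^2$. As $y-y_a=(v,b)$, we deduce
\begin{equation}\label{rel}
\mathcal E(t)\le\mathcal E(0)+\int_0^t\big[\langle\partial_tw-\partial_tW,v\rangle+\langle\partial_tb,b\rangle\big].
\end{equation}
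Subtracting \eqref{resid} from the weak formulation gives
\begin{align*}
\langle\partial_tw,\varphi\rangle={}&-\nu(\nabla w,\nabla\varphi)+\big(\cu H_a\times b+\cu b\times(H_a+b),\varphi\big)\\
&-(u_a\cdot\nabla w+w\cdot\nabla u_a+w\cdot\nabla w,\varphi)-\langle r,\varphi\rangle,\\
\langle\partial_tb,\psi\rangle={}&\big(-\eta\cu b+w\times H_a+u_a\times b+w\times b-s,\cu\psi\big).
\end{align*}
The definition of $\sT$ gives
\[
(\partial_tW,v)=-\nu(\nabla W,\nabla v)+\big(\re(e^{i\theta}\sJ)\times b,v\big)+(\widetilde W,v)+\langle\partial_tb,\Psi\rangle .
\]
We insert these identities into \eqref{rel}, with $\varphi=v$ and $\psi=b-\Psi$. The singular part of $\cu H_a\times b$ cancels. We also use $(\cu b\times G,v)=-(v\times G,\cu b)$ for $G=H_a+b$, and integrate the transport terms by parts. The result is
\begin{equation}\label{main}
\mathcal E(t)+\int_0^t\mathcal D\le\mathcal E(0)+\int_0^t\sum_{k=0}^4I_k,
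\end{equation}
where
\begin{align*}
I_0={}&(v\cdot\nabla v,u_a),\\
I_1={}&\eta(\cu b,\cu\Psi)-(v\times H_a,\cu\Psi)+\big(W\times H_a,\cu(b-\Psi)\big),\\
I_2={}&\big((\cu H_a-\re(e^{i\theta}\sJ))\times b,v\big)-(\widetilde W,v)\\
&+(u_a\cdot\nabla v,W)+(W\cdot\nabla v,u_a)+\big(u_a\times b,\cu(b-\Psi)\big),\\
I_3={}&(W\times b,\cu b)+(w\cdot\nabla v,W)-(w\times b,\cu\Psi),\\
I_4={}&-\langle r,v\rangle-\big(s,\cu(b-\Psi)\big).
\end{align*}

\medskip
\emph{Step 5: Estimates of the remainders.}

By \eqref{n2}, \eqref{hyp} and \eqref{hardy},
\begin{gather*}
\|\cu\Psi\|\le c\kappa\eta^{-1/2}\mathcal D^{1/2},\qquad \|\cu(b-\Psi)\|\le c\eta^{-1/2}\mathcal D^{1/2},\\
\|v\times H_a\|\le c\kappa\eta^{1/2}\mathcal D^{1/2}+C\|v\| .
\end{gather*}
Combining these bounds with \eqref{n3}, we find
\begin{equation}\label{I1}
|I_1|\le c_1\kappa\mathcal D+C\eta^{-1/2}(\mathcal{ED})^{1/2},
\end{equation}
where $c_1\ge1$ depends only on $\Omega$. Next, \eqref{hyp}, \eqref{n1} and the inequalities of Hardy and H\"older give
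\begin{equation}\label{I2}
\begin{gathered}
|I_0|\le C\|v\|_3\mathcal D^{1/2},\qquad |I_2|\le C\|b\|_3\mathcal D^{1/2},\\
|I_4|\le C\big(\|r\|_{V'}+\eta^{-1/2}\|s\|\big)\mathcal D^{1/2}.
\end{gathered}
\end{equation}
Here $\|v\|_3+\|b\|_3\le C(\mathcal{ED})^{1/4}$. For the cubic terms we use \eqref{n1}, \eqref{n2} and $\|w\|\le C\mathcal E^{1/2}$:
\begin{equation}\label{I3}
|I_3|\le\|W\|_\infty\big(\|b\|\|\nabla b\|+\|w\|\|\nabla v\|\big)+\|w\|\|b\|_6\|\cu\Psi\|_3
\le C\delta\mathcal E^{1/2}\mathcal D .
\end{equation}
We now fix $c_0=(4c_1)^{-2}$ and set
\[
\sigma_\e=\mathcal E(0)+\int_0^T\big(\|r\|_{V'}^2+\eta^{-1}\|s\|^2\big).
\]

\begin{prop}\label{stab}
If $\kappa^2\le c_0$ and $\delta^2\sigma_\e\to0$, then for $\e$ small enough
\[
\sup_{0\le t\le T}\mathcal E(t)+\int_0^T\mathcal D\le C\sigma_\e .
\]
\end{prop}

\begin{proof}
By \eqref{main}--\eqref{I3} and Young's inequality, there is $C_1$ independent of $\e$ such that
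\[
\mathcal E(t)+\frac12\int_0^t\mathcal D\le\mathcal G(t):=C_1\Big(\sigma_\e+\int_0^t\mathcal E+\delta\int_0^t\mathcal E^{1/2}\mathcal D\Big).
\]
The function $\mathcal G$ is continuous and nondecreasing, and $\mathcal G(0)=C_1\sigma_\e$. As long as $C_1\delta\,\mathcal G(t)^{1/2}\le1/4$, we have
\[
C_1\delta\int_0^t\mathcal E^{1/2}\mathcal D\le\frac14\int_0^t\mathcal D\le\frac12\mathcal G(t).
\]
Gronwall's inequality then gives $\mathcal G(t)\le2C_1e^{2C_1T}\sigma_\e$. For small $\e$ this implies $C_1\delta\,\mathcal G(t)^{1/2}\le1/8$. By continuity, the bound holds up to time $T$.
\end{proof}

\medskip
\emph{Step 6: Conclusion.}

We return to fixed $\eta$ and to the pair of Step 2, and take $M=\sqrt{c_0\nu\eta}$. Since $h(0,\cdot)=0$, we have $W(0)=0$. Thus \eqref{data} and \eqref{app} give $\sigma_\e\le C\e^2$, and so $\delta^2\sigma_\e\le C\e$. Proposition \ref{stab} yields
\[
\sup_{0\le t\le T}\big(\|v\|^2+\|b\|^2\big)+\int_0^T\big(\|\nabla v\|^2+\|\nabla b\|^2\big)\le C\e^2 .
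\]
By \eqref{n1}, $\|W\|\le C\|b\|$. The spectral theorem and the trace inequality on the level surfaces of $d$ give
\[
\|\nabla W\|\le(\nu\omega)^{-1/2}\|\sJ\times b\|\le C\e^{-1/2}\|\nabla b\| .
\]
Since $u^\e=u_a+v+W$, the bounds \eqref{A1} follow from \eqref{app} and (L1). Since $H^\e=H_a+b$, the bound \eqref{A2} follows from \eqref{app} and the exterior estimates in Proposition \ref{mag}. Finally, $\|U^\e\|\le C\e^{1/2}$. Theorem \ref{A} is proved. \qed

\section{Proof of Theorem \ref{B}}

In this section $\eta=\e^{-\alpha}$, and there is no smooth limit flow to compare with. We apply Steps 3--5 of Section 3 to an approximation built on the lifting $S$. The modulated energy is then only bounded, and we conclude by compactness. By a diagonal argument, it suffices to work on a fixed interval $[0,T]$. With $M=1+\sup_{[0,T]\times\Gamma}|h|$, we have
\begin{equation}\label{par}
\kappa\to0,\qquad \delta=\e^{(5\alpha-2)/4}\to0 .
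\end{equation}

\medskip
\emph{Step 1: The comparison fields.}

Proposition \ref{mag} does not involve $\eta$. Fix an integer $m\ge\alpha$. Starting from $H^{(0)}$, we apply part (2) of that proposition $m+1$ times. This gives a field $H_a\in H_c+Y$ with a potential $A_a\in A^{(0)}+\cL^1$ such that
\[
\cM A_a\in\nabla+\cL^m,\qquad H_a(0)=0 .
\]
By (L4), the relations \eqref{H0} still hold with $H_a$ in place of $H^{(0)}$.

The profile $U_2$ now depends on $\e$, so we treat the oscillating force with the resolvent. Set
\[
u_a=S+\cU_0+O,\qquad O=\re\Big(e^{2i\theta}R(2\omega)\big(\e^{-2}e^{-2\lambda\zeta}f_2\big)\Big).
\]
Then $u_a\in C^1([0,T];V)$ and $u_a(0)=0$. Let $\dot O$ be the same expression as $O$, with $\dot f_2$ in place of $f_2$. By \eqref{res} and (L1), for $2\le p\le6$,
\begin{equation}\label{O}
\|O\|_p+\|\dot O\|_p\le C\eta^{-1}\e^{1/p},\qquad \|u_a-S\|_p\le C\e^{1/p}.
\end{equation}
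In particular, \eqref{hyp} holds. From \eqref{H0}, \eqref{U} and the definition of $O$ we obtain, in $V'$,
\[
r\in r_S+\dot O+\dv(u_a\otimes u_a-S\otimes S)+\cL^{-1}.
\]
Therefore
\begin{equation}\label{rB}
\sup_{0\le t\le T}\|r-r_S\|_{V'}\le C\e^{1/4}.
\end{equation}

To estimate $s$, observe that by (L2)
\[
(S+\cU_0)\times H_a\in(1-e^{-\sqrt2\zeta})\,U_s\times\re(e^{i\theta}\sH)+\cL^0 .
\]
The first term on the right is a normal field in $\cL^{-1}$, so it lies in $\nabla+\cL^0$ by (L3). After discarding gradients in \eqref{s}, we find
\[
\|s\|\le C\big(\eta\e^{m+1/2}+\e^{1/2}+\e^{-1}\|O\|\big).
\]
Since $m\geq\alpha>1/3$, this gives
\begin{equation}\label{sB}
\eta^{-1}\|s\|^2\le C\big(\e+\e^{3\alpha-1}\big)\to0 .
\end{equation}

\medskip
\emph{Step 2: Uniform bounds and compactness.}

We now write $v^\e$, $b^\e$, $W^\e$ for the fields $v$, $b$, $W$ of Section 3. By the assumptions on the data, $\mathcal E(0)\to\frac12\|u_0\|^2$. Together with \eqref{rB} and \eqref{sB}, this shows that $\sigma_\e$ is bounded. In view of \eqref{par}, Proposition \ref{stab} applies and gives
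\begin{equation}\label{bd}
\sup_{0\le t\le T}\big(\|v^\e\|^2+\|b^\e\|^2\big)+\int_0^T\big(\nu\|\nabla v^\e\|^2+\eta\|\nabla b^\e\|^2\big)\le C .
\end{equation}
Hence $b^\e\to0$ in $L^2(0,T;Y)$. As $\|H_a-\re(e^{i\theta}\sH)\|\le C\e^{1/2}$, assertion (2) follows. By \eqref{n1} and \eqref{O}, we also have
\begin{equation}\label{close}
\sup_{0\le t\le T}\|u^\e-S-v^\e\|\le C(\e^{1/2}+\eta^{-1})\to0 .
\end{equation}

Let $\varphi\in C_c^\infty(\Omega)$ be divergence free. Then
\begin{equation}\label{wk}
\frac{d}{dt}(u^\e,\varphi)=(u^\e\otimes u^\e-H^\e\otimes H^\e,\nabla\varphi)+\nu(u^\e,\Delta\varphi).
\end{equation}
On the support of $\varphi$, the field $H_a$ is exponentially small. So the right-hand side is bounded in $L^\infty(0,T)$, and its magnetic part tends to zero in $L^1(0,T)$. By the Arzel\`a--Ascoli theorem and \eqref{close}, a subsequence of $v^\e$ converges in $C_w([0,T];L^2_\sigma)$ to some $v$ with $v(0)=u_0$. By \eqref{bd}, it also converges weakly in $L^2(0,T;V)$.

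The components of $v^\e$ on any finite set of Stokes eigenfunctions converge uniformly in time, and \eqref{bd} controls the remaining ones. Thus $v^\e\to v$ strongly in $L^2(0,T;L^2)$ and, by interpolation, in $L^2(0,T;L^3)$. Passing to the limit in \eqref{wk}, we see that $u=S+v$ solves the momentum equation in \eqref{ns}. Its trace on $\Gamma$ is $U_s$, because $v\in L^2(0,T;V)$.

\medskip
\emph{Step 3: The energy inequality.}

It remains to pass to the limit in \eqref{main}. By \eqref{I1}--\eqref{I3}, \eqref{par} and \eqref{bd}, the terms $I_1$, $I_2$ and $I_3$ tend to zero in $L^1(0,T)$. By \eqref{rB} and \eqref{sB},
\[
\int_0^tI_4\to-\int_0^t(r_S,v).
\]
We know that $u_a\to S$ in $L^\infty(0,T;L^6)$, that $v^\e\to v$ in $L^2(0,T;L^3)$, and that $\nabla v^\e\to\nabla v$ weakly in $L^2(0,T;L^2)$. Therefore
\[
\int_0^tI_0\to\int_0^t(v\cdot\nabla v,S).
\]
We drop the magnetic terms on the left of \eqref{main} and use weak lower semicontinuity. This gives \eqref{LH} for every $t\in[0,T]$, and Theorem \ref{B} is proved. \qed

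\end{document}
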